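\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cov}{\operatorname{cov}(\mathcal{N})}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[The ergodic correspondence principle for measurable sets]{The ergodic correspondence principle for measurable subsets of locally compact amenable groups}
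\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bergelson and Ferr\'e Moragues attaches to a subset $E$ of a countable amenable group an \emph{ergodic} measure preserving system whose correlations bound from below the upper Banach densities of all Boolean combinations of shifts of $E$. We extend this principle to arbitrary measurable subsets of second countable locally compact amenable groups, without the customary thickening of $E$. The inequalities hold for a dense $G_\delta$ set of tuples of shifts which has full measure, and so for all tuples when the group is discrete. Whether the exceptional tuples can be eliminated is independent of ZFC, already for an explicit union of intervals in $\R$. The applications include a sharp form of Hindman's covering theorem for measurable sets and a characterization of locally compact amenable weakly mixing groups.
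\end{abstract}
\maketitle

\section{Introduction}

Since Furstenberg's proof of Szemer\'edi's theorem \cite{fsz}, a standard way to study a set of positive density has been to trade it for a set of positive measure in a measure preserving system. For some purposes it is essential that this system be ergodic. One instance is the theorem of Bergelson, Host and Kra \cite{bhk} on large intersections along short arithmetic progressions, which is false for non-ergodic systems. Another is Hindman's covering theorem \cite{hindman}: if $E\subseteq\N$ has positive upper Banach density $d^*(E)$, then finitely many shifts of $E$ cover a set whose upper Banach density is as close to $1$ as we please.

Let us recall the general result behind such applications. Given a function $W:\{0,1\}^k\to\{0,1\}$, a tuple $\bg=(g_1,\dots,g_k)$ of elements of a group $G$ and a set $E\subseteq G$, put
\[ W(\bg,E):=\{x\in G: W(\one_E(g_1x),\dots,\one_E(g_kx))=1\}. \]
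These are the sets obtained from $g_1^{-1}E,\dots,g_k^{-1}E$ by unions, intersections and complements. For a set $A$ in a measure preserving system $(X,\mathcal B,\mu,(T_g)_{g\in G})$, we let $W(\bg,A)$ be the same combination of $T_{g_1}^{-1}A,\dots,T_{g_k}^{-1}A$.

\begin{theorem}[Bergelson and Ferr\'e Moragues \cite{bfm}, Theorem 2.8; cf.\ \cite{bhk}, \cite{bbf}]\label{old}
Let $G$ be a countable amenable group and let $E\subseteq G$ satisfy $d^*(E)>0$. Then there are an ergodic system $(X,\mathcal B,\mu,(T_g)_{g\in G})$ and a set $A\in\mathcal B$ with $\mu(A)=d^*(E)$ such that
\begin{equation}\label{corr}
\mu(W(\bg,A))\le d^*(W(\bg,E))
\end{equation}
for all $k\in\N$, all $W:\{0,1\}^k\to\{0,1\}$ and all $\bg\in G^k$.
\end{theorem}

We will call a system and a set with these properties an \emph{ergodic model} of $E$. The paper \cite{bfm} also has a version for discrete amenable semigroups. A formulation in terms of extreme invariant means is given by Bj\"orklund and Fish \cite{bf}, and an inverse principle for countable groups is proved by Rodr\'iguez Mart\'in \cite{rm}.

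Suppose now that $G$ is locally compact and amenable, for instance $G=\R$. Upper Banach density is then defined by means of Haar measure (see Definition \ref{dens} and formula \eqref{formula}). The correspondence principles of \cite{fkw}, \cite{bfurs} and \cite{bcrz} produce continuous actions, but they apply to thickened sets. In the terminology of the last two papers these are the \emph{substantial} sets, which contain $UB$ for some neighborhood $U$ of the identity and some $B$ of positive density. The ergodic principle and the covering theorem for locally compact groups announced at the end of \cite{bfm} carry the same restriction. As is pointed out in \cite{bcrz}, it cannot simply be deleted. For example, if
\begin{equation}\label{noise}
E:=\{x\in\R:\{e^{x^2}\}<\delta\},\qquad 0<\delta<1,
\end{equation}
then any $k$ distinct shifts of $E$ intersect in a set of density $\delta^k$, however small the shifts are (Proposition \ref{sharp}). No set of positive measure behaves in this way under a continuous action.

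One can give up continuity and let $G$ act on $\{0,1\}^G$ as an abstract group, as Dai, Liang and Tang \cite{dlt} do for abelian $G$. This accommodates all measurable sets, but it does not give ergodicity. The density $d^*$ is governed by \emph{topologically} invariant means, and there is no reason for the ergodic components of such a mean to be topologically invariant. Thus they need not satisfy \eqref{corr}. Our main result is that an ergodic system exists nevertheless.

\begin{theorem}[Ergodic correspondence principle for measurable sets]\label{main}
Let $G$ be a second countable locally compact amenable group and let $E\subseteq G$ be measurable. Then there are an ergodic system $(X,\mathcal B,\mu,(T_g)_{g\in G})$ and a set $A\in\mathcal B$ with $\mu(A)=d^*(E)$ such that, for each $k\in\N$, inequality \eqref{corr} holds for all $W$ and all $\bg$ in a dense $G_\delta$ subset of $G^k$ of full Haar measure.
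\end{theorem}

A dense subset of a discrete space is the whole space, so Theorem \ref{old} is the discrete case of Theorem \ref{main}. One would of course like to have \eqref{corr} for \emph{all} tuples in the non-discrete case too. It turns out that this can be neither proved nor refuted.

\begin{theorem}\label{indep}
\begin{itemize}
\item[(i)] Assume that $\R$ is not the union of fewer than $2^{\aleph_0}$ null sets.\footnote{This follows from the continuum hypothesis, and also from Martin's axiom; see \cite{bj}.} Then every measurable subset of a second countable locally compact amenable group has an ergodic model.
\item[(ii)] There is an explicit locally finite union of intervals $E\subseteq\R$ with $d^*(E)=\frac12$ such that, if ZFC is consistent, then so is ZFC together with the statement that $E$ has no ergodic model.
\end{itemize}
\end{theorem}

The set-theoretic input for part (ii) is a theorem of Cancino-Manr\'iquez \cite{cancino} on ultrafilters. We will also show, with no additional axioms, that one can have \eqref{corr} for all tuples from a suitable countable subgroup, which may be prescribed to contain any given countable set, with that subgroup acting ergodically (Theorem \ref{countable}). This version reaches configurations, such as arithmetic progressions, which form a null set of tuples.

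Theorem \ref{main} is what is needed to remove substantiality from the covering theorem of \cite{bfm}, and its proof yields the best possible bound.

\begin{theorem}[Hindman's theorem for measurable sets]\label{hind}
Let $G$ be a $\sigma$-compact locally compact amenable group, let $E\subseteq G$ be measurable and let $k\in\N$. Then
\begin{equation}\label{hindineq}
\sup_{g_1,\dots,g_k\in G} d^*\big(g_1^{-1}E\cup\dots\cup g_k^{-1}E\big)\ \ge\ 1-(1-d^*(E))^k .
\end{equation}
\end{theorem}

For the set \eqref{noise} there is equality for every $k$. Moreover, $\sigma$-compactness cannot be omitted: we exhibit an open subset of a locally compact abelian group for which both the covering theorem and the ergodic correspondence principle fail (Proposition \ref{big}).

Let us comment on the methods. For Theorem \ref{main} we take the orbit of $\one_E$ in the weak* topology of $L^\infty(G)$. This gives a continuous ergodic action, in which $E$ is represented by a function with values in $[0,1]$. The fine structure of $E$ is lost in the process, but it is invisible to almost every tuple of shifts. We then recover a set by independent sampling, much as one passes from a graph limit to a random graph \cite{ls}. To deal with all tuples one has to interchange an integral over the shifts with a limit along a net, and this is where set theory enters. For ultrafilters, the problem of making such an interchange was studied by Benedikt \cite{benedikt} and Shelah \cite{shelah}.

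The remaining sections are arranged in the following way. Section 2 contains the proof of Theorem \ref{main}, by way of a more precise statement for continuous actions. In Section 3 we prove Theorem \ref{hind}, discuss its sharpness, and extend to locally compact groups the characterization of weakly mixing groups from \cite{bfm}. In Section 4 we prove the principle for countable subgroups and Theorem \ref{indep}(i), and give an application to progressions in $\R^d$. Section 5 is devoted to Theorem \ref{indep}(ii).

\begin{remark}
Unless we say otherwise, $G$ is a second countable locally compact amenable group with left Haar measure $dg$. All systems are probability measure preserving, and no continuity of the action is assumed unless it is stated. A system is \emph{ergodic} if every $B$ with $\mu(B\,\Delta\, T_g^{-1}B)=0$ for all $g$ has measure $0$ or $1$. We write $\{x\}$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, and $e(x):=e^{2\pi ix}$.
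\end{remark}

\section{The correspondence principle for almost every tuple of shifts}

In this section we first represent a measurable set by a function on a continuous ergodic system (Theorem \ref{cont}), and then deduce Theorem \ref{main}. The standard facts on amenability which we use can be found in \cite{paterson}.

Let $P(G)$ be the set of non-negative $u\in L^1(G)$ with integral $1$. We identify $u$ with the measure $u(g)\,dg$ and write $u(f):=\int fu$ and $u(B):=u(\one_B)$. For $f\in L^\infty(G)$, which we take to be real-valued, put
\[ L_gf(x):=f(gx),\qquad S_uf(x):=\int_G f(gx)u(g)\,dg. \]
The function $S_uf$ is continuous, and $g\mapsto L_gf$ is continuous from $G$ to $L^1(v)$ for each $v\in P(G)$. For $u,v\in P(G)$ and any Borel probability measure $w$ on $G$ we have
\[ (u*w)(f)=w(S_uf),\qquad S_vS_u=S_{u*v},\qquad S_vL_g=S_{\delta_g*v}. \]

\begin{definition}\label{dens}
A mean $m$ on $L^\infty(G)$ is \emph{topologically left invariant} if $m(S_uf)=m(f)$ for all $u\in P(G)$ and $f\in L^\infty(G)$. The set of these means is denoted by $\M(G)$. The \emph{upper Banach density} of a measurable set $E$ is
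\[ d^*(E):=\max\{m(E):m\in\M(G)\}. \]
\end{definition}

This is the definition used in \cite{bfm}, and it makes sense in every locally compact amenable group. The set $\M(G)$ is non-empty, convex and weak* compact, and its members are left invariant.

A sequence $(v_n)$ in $P(G)$ is a \emph{Reiter sequence} if $\|\delta_g*v_n-v_n\|_1\to0$ for all $g$. By dominated convergence we then have $\|u*v_n-v_n\|_1\to0$ for all $u\in P(G)$, so all weak* cluster points of $(v_n)$ lie in $\M(G)$. We fix a left F\o lner sequence $(F_n)$ and put $u_n:=\one_{F_n}/|F_n|$ and $S_n:=S_{u_n}$. Thus $(u_n)$ is a Reiter sequence and $S_nf(t)$ is the average of $f$ over $F_nt$. If $(w_\alpha)$ is any net of probability measures and $n_\alpha\to\infty$, then the cluster points of $(u_{n_\alpha}*w_\alpha)$ also lie in $\M(G)$. Taking point masses for the $w_\alpha$, and noting that $m(E)=m(S_n\one_E)$, we get
\begin{equation}\label{formula}
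d^*(E)=\inf_{n}\,\sup_{t\in G}S_n\one_E(t)=\lim_{n\to\infty}\,\sup_{t\in G}\frac{|E\cap F_nt|}{|F_nt|}.
\end{equation}

The following lemma will do the work of both the ergodic decomposition and the mean ergodic theorem.

\begin{lemma}\label{face}
Let $\F$ be a face of $\M(G)$, and let $f\in L^\infty(G)$ be such that $m(f)$ has the same value $c$ for all $m\in\F$. Then $m((S_nf-c)^2)\to0$ for every $m\in\F$.
\end{lemma}

\begin{proof}
We may assume that $c=0$ and $\|f\|_\infty\le1$. Fix $m\in\F$ and define
\[ m_n(h):=m\big((1+S_nf)\cdot S_nh\big),\qquad h\in L^\infty(G). \]
Then $m_n$ is a mean, $m_n(h)\le2m(h)$ for $h\ge0$, and
\[ |m_n(S_uh)-m_n(h)|\le2\|h\|_\infty\|u*u_n-u_n\|_1\to0 \]
for $u\in P(G)$. Hence, if $m'$ is a cluster point of $(m_n)$, both $m'$ and $2m-m'$ belong to $\M(G)$. Their midpoint is $m$, so $m'\in\F$ and $m'(f)=0$. It follows that $m_n(f)\to0$. But $m_n(f)=m((S_nf)^2)$.
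\end{proof}

For $W:\{0,1\}^k\to\{0,1\}$, let $\widehat W$ be the multilinear polynomial which agrees with $W$ on $\{0,1\}^k$. Thus $\widehat W(p_1,\dots,p_k)$ is the probability that $W$ takes the value $1$ on independent bits with expectations $p_1,\dots,p_k$.

\begin{theorem}[Ergodic correspondence principle; continuous version]\label{cont}
Let $E\subseteq G$ be measurable. Then there exist a jointly continuous action $(T_g)_{g\in G}$ on a compact metric space $X$, an ergodic invariant Borel probability measure $\mu$, a Borel function $\varphi:X\to[0,1]$ with $\int\varphi\,d\mu=d^*(E)$, and a Reiter sequence $(v_n)$, such that
\begin{equation}\label{conteq}
\lim_{n\to\infty}v_n(W(\bg,E))=\int_X\widehat W\big(\varphi(T_{g_1}\xi),\dots,\varphi(T_{g_k}\xi)\big)\,d\mu(\xi)
\end{equation}
for all $k$, all $W$ and almost all $\bg\in G^k$. If $G$ is discrete, then $\varphi$ is an indicator function.
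\end{theorem}

\begin{proof}
Let $X:=\{\xi\in L^\infty(G):0\le\xi\le1\}$ with the weak* topology, which is compact and metrizable. Put $(T_g\xi)(h):=\xi(hg)$, and let $\ell_u(\xi):=u(\xi)$ for $u\in P(G)$. Then $\ell_u\circ T_g=\ell_{u*\delta_g}$. Since $g\mapsto u*\delta_g$ is continuous in $L^1(G)$, the action is jointly continuous. For a function $\psi$ on $X$ we write $S_u\psi:=\int \psi\circ T_g\,u(g)\,dg$, and for $\psi\in C(X)$ we put $\tilde\psi(x):=\psi(T_x\one_E)$. Note that
\[ \widetilde{\psi\circ T_g}=L_g\tilde\psi,\qquad \widetilde{S_u\psi}=S_u\tilde\psi,\qquad \tilde\ell_u=S_u\one_E,\qquad S_u\ell_v=\ell_{v*u}. \]

\emph{The measure.} By the Krein--Milman theorem, there is an extreme point $m$ of $\M(G)$ with $m(E)=d^*(E)$. The formula $\int\psi\,d\mu:=m(\tilde\psi)$ defines an invariant probability measure on $X$. Lemma \ref{face}, applied to the face $\{m\}$, gives
\begin{equation}\label{met}
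\Big\|S_n\psi-\int\psi\,d\mu\Big\|_{L^2(\mu)}\to0
\end{equation}
for $\psi\in C(X)$. As the $S_n$ are contractions, \eqref{met} holds for all $\psi\in L^2(\mu)$. In particular, $\mu$ is ergodic.

\emph{The function.} Let $(a_r)$ be an approximate identity in $P(G)$, and let $\varphi:X\to[0,1]$ be a weak limit in $L^2(\mu)$ of a subsequence of $(\ell_{a_r})$. Since $S_u\ell_{a_r}=\ell_{a_r*u}\to\ell_u$ uniformly, we have
\begin{equation}\label{smooth}
S_u\varphi=\ell_u\quad\mu\text{-a.e., for each }u\in P(G).
\end{equation}
Therefore $\int\varphi\,d\mu=m(S_u\one_E)=d^*(E)$. If $G$ is discrete, we take each $a_r$ to be the point mass at the identity. Then $\varphi$ is continuous with $\tilde\varphi=\one_E$, so $\int\varphi(1-\varphi)\,d\mu=0$, and we may take $\varphi$ to be an indicator function.

\emph{The Reiter sequence.} Let $(\psi_i)$ be dense in the unit ball of $C(X)$. The non-negative continuous functions $\sum_i2^{-i}(S_n\tilde\psi_i-\int\psi_i\,d\mu)^2$ on $G$ have $m$-mean tending to $0$. So there are points $t_n$ at which their values tend to $0$. The Reiter sequence $w_n:=u_n*\delta_{t_n}$ then satisfies $w_n(\tilde\psi)\to\int\psi\,d\mu$ for all $\psi\in C(X)$. Consider the following functions on $G^k$:
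\[ c_n^k(\bg):=w_n\Big(\bigcap_{i=1}^kg_i^{-1}E\Big),\qquad c^k(\bg):=\int_X\prod_{i=1}^k\varphi\circ T_{g_i}\,d\mu. \]
For $b_1,\dots,b_k\in P(G)$, Fubini's theorem and \eqref{smooth} give
\[ \int c_n^k(\bg)\prod_ib_i(g_i)\,d\bg=w_n\Big(\prod_iS_{b_i}\one_E\Big)\longrightarrow\int_X\prod_i\ell_{b_i}\,d\mu=\int c^k(\bg)\prod_ib_i(g_i)\,d\bg. \]
The products $\prod_i b_i(g_i)$ span a dense subspace of $L^1(G^k)$, and $0\le c_n^k\le1$. Hence $c_n^k\to c^k$ weak* in $L^\infty(G^k)$.

Fix a strictly positive $b\in P(G)$. Then $(2^{-k}c_n^k)_k$ converges weakly to $(2^{-k}c^k)_k$ in the Hilbert space $\bigoplus_kL^2(G^k,b^{\otimes k})$. By Mazur's lemma, there are convex combinations $v_n$ of $\{w_r:r\ge n\}$ for which the corresponding convergence holds in norm. They form a Reiter sequence, and after passing to a subsequence we have
\[ v_n\Big(\bigcap_{i=1}^kg_i^{-1}E\Big)\longrightarrow c^k(\bg)\qquad\text{for all $k$ and almost all }\bg\in G^k. \]
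For almost every $\bg$ this convergence holds for all subtuples of $\bg$ at once. Expanding $\one_{W(\bg,E)}=\widehat W(L_{g_1}\one_E,\dots,L_{g_k}\one_E)$ into monomials, we obtain \eqref{conteq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{cont} and denote the right hand side of \eqref{conteq} by $c_W(\bg)$. The cluster points of $(v_n)$ lie in $\M(G)$, so
\begin{equation}\label{ae}
d^*(W(\bg,E))\ge c_W(\bg)
\end{equation}
for almost every $\bg$. If $G$ is discrete, this means every $\bg$, and $A:=\{\varphi=1\}$ is as required.

Let $G$ be non-discrete. The function $c_W$ is continuous, because $g\mapsto\varphi\circ T_g$ is continuous into $L^2(\mu)$. By \eqref{formula}, the set on which \eqref{ae} holds is
\[ \bigcap_{n,r\in\N}\ \bigcup_{t\in G}\ \big\{\bg: S_n\one_{W(\bg,E)}(t)>c_W(\bg)-\tfrac1r\big\}, \]
which is a $G_\delta$ set. Intersect these sets, for the finitely many $W$ on $\{0,1\}^k$, with the open set of tuples having distinct entries. The result is a $G_\delta$ set $Z_k\subseteq G^k$ of full measure, which is therefore dense.

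Equip $X':=X\times[0,1]^G$ with the product $\mu'$ of $\mu$ and the Lebesgue measures, and put
\[ T'_g\big(\xi,(y_h)_h\big):=\big(T_g\xi,(y_{hg})_h\big),\qquad A:=\{(\xi,y):y_{\mathrm{id}}<\varphi(\xi)\}. \]
The Bernoulli action of an infinite group is mixing, so its product with an ergodic action is ergodic. Clearly $\mu'(A)=d^*(E)$. If $g_1,\dots,g_k$ are distinct, then, conditionally on $\xi$, the events $(T'_{g_i})^{-1}A=\{y_{g_i}<\varphi(T_{g_i}\xi)\}$ are independent with probabilities $\varphi(T_{g_i}\xi)$. So $\mu'(W(\bg,A))=c_W(\bg)$, and \eqref{corr} holds on $Z_k$.
\end{proof}

We end the section by locating the source of the exceptional tuples. The measure $\mu$ controls the correlations $c_n^k$ only after they have been integrated in all $k$ variables. It carries no information about their values on a null set such as $\{(x,x+t,x+2t)\}\subseteq\R^3$. This is why a different construction will be needed in Section 4.

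\section{Hindman's theorem for measurable sets and a characterization of weakly mixing groups}

We now derive the covering theorem from Theorem \ref{cont}, and show that neither its bound nor its hypothesis can be dispensed with.

\begin{proof}[Proof of Theorem \ref{hind}]
Suppose first that $G$ is second countable, and let $\delta:=d^*(E)$. By Theorem \ref{cont}, for almost every $\bg$,
\[ d^*\Big(\bigcup_{i=1}^kg_i^{-1}E\Big)\ge1-\int_X\prod_{i=1}^k(1-\varphi\circ T_{g_i})\,d\mu. \]
The average of the right hand side over $\bg\in F_n^k$ is $1-\int(1-S_n\varphi)^k\,d\mu$. By \eqref{met} this tends to $1-(1-\delta)^k$, and \eqref{hindineq} follows.

If $G$ is only $\sigma$-compact, we may change $E$ by a null set so that it is a Baire set. By the Kakutani--Kodaira theorem (see \cite{ch}, Theorem 2.B.6), $E$ is then the preimage of a Borel subset of a second countable quotient $G/K$ with $K$ compact. Preimages of F\o lner sets in $G/K$ are F\o lner sets in $G$. So formula \eqref{formula}, whose proof applies to both groups, shows that taking preimages preserves $d^*$. This reduces the statement to the previous case.
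\end{proof}

\begin{proposition}\label{sharp}
Let $E\subseteq\R$ be the set \eqref{noise}. If $\mathbf t=(t_1,\dots,t_k)$ has distinct entries, then $m(W(\mathbf t,E))=\widehat W(\delta,\dots,\delta)$ for all $W$ and all $m\in\M(\R)$. In particular, equality holds in \eqref{hindineq} for every $k$.
\end{proposition}

\begin{proof}
For $(a_1,\dots,a_k)\in\Z^k\setminus\{0\}$, let $h(x):=\sum_ia_ie^{(x+t_i)^2}$. As $x\to+\infty$, and as $x\to-\infty$, a single term dominates in $h'$ and in $h''$. So $h'$ is eventually monotone and $|h'|\to\infty$. By van der Corput's lemma, $\int_x^{x+1}e(h(y))\,dy\to0$ as $|x|\to\infty$. Weyl's criterion now shows that $S_u\one_{W(\mathbf t,E)}(x)\to\widehat W(\delta,\dots,\delta)$ as $|x|\to\infty$, where $u=\one_{[0,1]}$. Since bounded sets have mean zero, the claim follows.
\end{proof}

\begin{remark}
The same example shows that Theorem \ref{main} cannot be had with a continuous action, and that $\varphi$ in Theorem \ref{cont} cannot in general be an indicator function. Indeed, given $A$ with $\mu(A)>0$, choose $k$ with $\delta^k<\mu(A)/2$. For a continuous action, $\mu(\bigcap_{i=1}^kT_{t_i}^{-1}A)>\delta^k$ for all $\mathbf t$ near $0$. So \eqref{corr} fails on a set of positive measure.
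\end{remark}

\begin{proposition}\label{big}
Let $\T:=\R/\Z$, let $D:=\bigoplus_{s\in\T}\Z$ with the discrete topology, and let $G:=D\times\T$. For every $\delta\in(0,1)$ there is an open set $E\subseteq G$ such that $m(E)=\delta$ and $m(E\,\Delta\,(E-g))=0$ for all $m\in\M(G)$ and $g\in G$. Thus every finite union of shifts of $E$ has upper Banach density $\delta$, and $E$ has no ergodic model.
\end{proposition}

\begin{proof}
For each finite $K\subseteq\T$, Dirichlet's theorem gives $\lambda(K)\in\N$ with $\|\lambda(K)s\|\le1/(1+|K|)$ for all $s\in K$. Put
\[ E:=\{(y,z)\in D\times\T:0<\{\lambda(\supp y)\,z\}<\delta\}. \]
Let $m\in\M(G)$. Averaging over the open subgroup $\{0\}\times\T$ shows that the mean of a set equals the mean of the measure of its fibers. In particular, $m(E)=\delta$.

Fix $g=(y_0,t)$ and a finite set $K\supseteq\supp y_0\cup\{t\}$. Let $Y$ consist of those $y\in D$ with $y(s)\notin\{0,-y_0(s)\}$ for all $s\in K$. The complement of $Y\times\T$ is a finite union of cosets of subgroups of infinite index, so it has mean zero. For $y\in Y$ we have $\supp(y+y_0)=\supp y\supseteq K$. Hence the fiber of $E\,\Delta\,(E-g)$ over $y$ has measure at most $2\|\lambda(\supp y)t\|\le2/|K|$. As $K$ can be arbitrarily large, $m(E\,\Delta\,(E-g))=0$. Finally, \eqref{corr} would force a set $A$ of measure $\delta$ to be invariant.
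\end{proof}

Recall that $G$ is \emph{weakly mixing} (WM), or minimally almost periodic, if it has no non-trivial finite dimensional continuous unitary representation. In this case the Cartesian square of any continuous ergodic action is ergodic (\cite{schmidt}, Theorem 3.4). For countable groups, the following is the characterization in Section 5 of \cite{bfm}, and the converse direction is proved here along the same lines.

\begin{theorem}
The group $G$ is WM if and only if, for every measurable $E\subseteq G$ with $d^*(E)>0$ and every $\ve>0$, there are $g_1,\dots,g_k\in G$ with
\[ d^*\Big(\bigcup_{i=1}^k(g_i,g_i)^{-1}(E\times E)\Big)>1-\ve. \]
\end{theorem}

\begin{proof}
Let $G$ be WM and apply Theorem \ref{cont}. The sequence $(v_n\otimes v_n)$ is a Reiter sequence in $G\times G$. By \eqref{conteq} and inclusion-exclusion, for almost every $\bg$ the measures which it gives to the union above converge to
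\[ 1-\iint\prod_{i=1}^k\big(1-\varphi(T_{g_i}\xi)\varphi(T_{g_i}\xi')\big)\,d\mu(\xi)\,d\mu(\xi'). \]
Since $\mu\times\mu$ is ergodic, the mean ergodic theorem shows that the average of this quantity over $F_n^k$ tends to $1-(1-d^*(E)^2)^k$. It remains to take $k$ large.

Conversely, let $\pi$ be a non-trivial finite dimensional continuous unitary representation, and let $K$ be the compact group $\overline{\pi(G)}$. Choose an open neighborhood $U$ of the identity in $K$ with $\overline{U^{-1}U}\ne K$, and put $E:=\pi^{-1}(U)$. Every invariant mean on $G$, or on $G\times G$, induces Haar measure on $K$, or on $K\times K$. So $d^*(E)>0$. All the unions in question lie in the preimage of the closed set $\{(a,b):a^{-1}b\in\overline{U^{-1}U}\}$. Their densities are therefore bounded by the Haar measure of this set, which is less than $1$.
\end{proof}

\section{Faces of the set of invariant means and the correspondence principle for all tuples}

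Our next task is to find a mean $m\in\M(G)$ for which the shifts of $E$ themselves generate an ergodic system. We will obtain it by passing to smaller and smaller faces of $\M(G)$, taking care of one set at a time.

Let $\cov$ be the least number of Lebesgue null sets which cover $\R$, and call a set \emph{small} if its cardinality is less than $\cov$. Countable sets are always small. By the isomorphism theorem for measures, a Borel set of positive measure in a standard probability space cannot be covered by a small family of null sets.

For $f\in L^\infty(G)$, $c\in\R$ and $\bg\in G^N$, we write
\[ V(f,c,\bg):=\Big(\frac1N\sum_{i=1}^NL_{g_i}f-c\Big)^2. \]
The next lemma is a form of Fatou's lemma. It replaces a continuous average by a finite one, at the price of changing the mean in a controlled way.

\begin{lemma}\label{fatou}
Let $m\in\M(G)$ and let $\mathcal H\subseteq L^\infty(G)$ be small. Let $f:G\to[0,1]$ be Borel, $c\in[0,1]$, $u\in P(G)$ and $N\in\N$. Then there are $\bg\in G^N$ and $m'\in\M(G)$ such that $m'=m$ on $\mathcal H$ and
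\[ m'(V(f,c,\bg))\le m((S_uf-c)^2)+\tfrac1N. \]
\end{lemma}

\begin{proof}
Put $H:=(S_uf-c)^2+\frac1N$. The formula for the variance of a sum of independent random variables gives
\begin{equation}\label{var}
\int_{G^N}V(f,c,\bg)(x)\,du^{\otimes N}(\bg)\le H(x)\qquad\text{for all }x\in G.
\end{equation}
We may assume that $H\in\mathcal H$. Let $\Lambda$ be the set of pairs $\alpha=(\mathcal K,n)$, with $\mathcal K\subseteq\mathcal H$ finite and $n\in\N$, directed in the natural way. It is small. Since $P(G)$ is weak* dense in the set of all means, we can choose $w_\alpha\in P(G)$ with $|w_\alpha(S_nh)-m(S_nh)|<\frac1n$ for $h\in\mathcal K$. Put $v_\alpha:=u_n*w_\alpha$. Then $v_\alpha(h)\to m(h)$ for all $h\in\mathcal H$, and every cluster point of $(v_\alpha)$ lies in $\M(G)$.

Define $\rho_\alpha:G^N\to[0,1]$ by
\[ \rho_\alpha(\bg):=\inf_{\beta\ge\alpha}v_\beta(V(f,c,\bg)). \]
Being an infimum of continuous functions, $\rho_\alpha$ is Borel, and it increases with $\alpha$. All integrals below are with respect to $u^{\otimes N}$. By \eqref{var} and Fubini's theorem, $\int\rho_\alpha\le v_\beta(H)$ for all $\beta\ge\alpha$. Hence $s:=\sup_\alpha\int\rho_\alpha\le m(H)$.

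Choose $\alpha_1\le\alpha_2\le\cdots$ with $\int\rho_{\alpha_i}\to s$, and let $\rho:=\sup_i\rho_{\alpha_i}$, so that $\int\rho=s$. For any $\alpha$, directedness gives $\int\max(\rho_\alpha,\rho_{\alpha_i})\le s$ for all $i$, and therefore $\rho_\alpha\le\rho$ almost everywhere. The set $\{\rho\le s\}$ has positive measure, so it is not covered by the small family of null sets $\{\rho_\alpha>\rho\}$. Thus there is a $\bg$ with
\[ \liminf_\alpha v_\alpha(V(f,c,\bg))=\sup_\alpha\rho_\alpha(\bg)\le m(H). \]
We take for $m'$ a cluster point of a subnet along which this lower limit is attained.
\end{proof}

We say that a non-empty face $\F$ of $\M(G)$ is \emph{defined by $\kappa$ equations} if
\[ \F=\{m\in\M(G):m(h)=c_h\text{ for all }h\in\mathcal H\} \]
with $|\mathcal H|\le\kappa$. Such a face is compact. The points at which some $m\mapsto m(h)$ attains its maximum or its minimum on $\F$ form a face of $\M(G)$, defined by one more equation. The intersection of a decreasing family of such faces is a non-empty face, defined by all of their equations together.

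\begin{definition}
A mean $m$ \emph{equidistributes} a measurable set $B$ along $\Gamma\subseteq G$ if
\[ \inf\big\{m\big(V(\one_B,m(B),\bg)\big):N\in\N,\ \bg\in\Gamma^N\big\}=0. \]
\end{definition}

\begin{lemma}\label{step}
Let $\F$ be a face defined by fewer than $\cov$ equations, and let $B\subseteq G$ be Borel. Then there are a countable set $\Gamma_B\subseteq G$ and a non-empty face $\F'\subseteq\F$, defined by countably many additional equations, such that every $m\in\F'$ equidistributes $B$ along $\Gamma_B$.
\end{lemma}

\begin{proof}
Let $\F_0$ be the face on which $m(B)$ attains its maximum $c$ over $\F$. Suppose that $\F_{r-1}\subseteq\F_0$ has been constructed, and take $m\in\F_{r-1}$. By Lemma \ref{face}, $m((S_n\one_B-c)^2)<\frac1r$ for some $n$. Apply Lemma \ref{fatou} with $u=u_n$, $N=r$, and with $\mathcal H$ the set of functions defining $\F_{r-1}$. We get $\bg^r\in G^r$ and $m'\in\F_{r-1}$ with $m'(V(\one_B,c,\bg^r))<\frac2r$. Let $\F_r$ be the face on which the mean of $V(\one_B,c,\bg^r)$ attains its minimum over $\F_{r-1}$. Then $\F':=\bigcap_r\F_r$ and the set $\Gamma_B$ of entries of the tuples $\bg^r$ are as required.
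\end{proof}

From now on we assume, as we may, that $E$ is Borel. Given a subgroup $\Gamma\le G$, let $\mathcal A_\Gamma$ be the algebra of all sets $W(\bg,E)$ with $\bg$ a tuple in $\Gamma$. Let $\Gamma$ act on $\{0,1\}^\Gamma$ by $(T_g\omega)(h):=\omega(hg)$, and put $A:=\{\omega:\omega(\mathrm{id})=1\}$. By Kolmogorov's extension theorem, each $m\in\M(G)$ determines an invariant measure $\mu$ on the product $\sigma$-algebra through
\begin{equation}\label{fs}
\mu(W(\bg,A)):=m(W(\bg,E)).
\end{equation}
We call this the \emph{Furstenberg system} of $(E,m,\Gamma)$. It satisfies \eqref{corr} for all tuples in $\Gamma$.

Suppose that $m$ equidistributes every member of $\mathcal A_\Gamma$ along $\Gamma$. Then the indicator function of each set $W(\bg,A)$ has averages of shifts arbitrarily close in $L^2(\mu)$ to a constant. Its projection onto the invariant functions is therefore constant. These indicator functions span a dense subspace, so the system is ergodic.

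\begin{theorem}[Ergodic correspondence principle; countable subgroup version]\label{countable}
Let $E\subseteq G$ be measurable, and let $\sigma$ assign to each finite set $K\subseteq G$ a countable set $\sigma(K)\subseteq G$. Then there exist a countable subgroup $\Gamma\le G$ with $\sigma(K)\subseteq\Gamma$ for all finite $K\subseteq\Gamma$, an ergodic system $(X,\mathcal B,\mu,(T_g)_{g\in\Gamma})$, a set $A\in\mathcal B$ with $\mu(A)=d^*(E)$, and elements $t_n\in G$, such that
\[ \mu(W(\bg,A))=\lim_{n\to\infty}\frac{|W(\bg,E)\cap F_nt_n|}{|F_nt_n|}\le d^*(W(\bg,E)) \]
for all $k$, all $W$ and all $\bg\in\Gamma^k$.
\end{theorem}

\begin{proof}
Let $\F_0:=\{m\in\M(G):m(E)=d^*(E)\}$ and $\Gamma_0:=\{\mathrm{id}\}$. Suppose that we have a face $\F_r$ defined by countably many equations and a countable subgroup $\Gamma_r$. Apply Lemma \ref{step} successively to the countably many sets $B\in\mathcal A_{\Gamma_r}$, and let $\F_{r+1}$ be the intersection of the resulting faces. Let $\Gamma_{r+1}$ be generated by $\Gamma_r$, the sets $\Gamma_B$, and the sets $\sigma(K)$ with $K\subseteq\Gamma_r$ finite. Put $\Gamma:=\bigcup_r\Gamma_r$ and take $m\in\bigcap_r\F_r$. Then $m$ equidistributes every $B\in\mathcal A_\Gamma$ along $\Gamma$, so the Furstenberg system of $(E,m,\Gamma)$ is ergodic.

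It remains to find the $t_n$. Let $B\in\mathcal A_\Gamma$, $c:=m(B)$ and $f:=\frac1N\sum_iL_{g_i}\one_B$. The F\o lner property gives $\|S_nf-S_n\one_B\|_\infty\to0$, and Jensen's inequality gives $m((S_nf-c)^2)\le m((f-c)^2)$. The last quantity can be made arbitrarily small, so $m((S_n\one_B-c)^2)\to0$. Enumerate $\mathcal A_\Gamma=\{B_i\}$, and choose points $t_n$ at which the values of $\sum_i2^{-i}(S_n\one_{B_i}-m(B_i))^2$ tend to $0$.
\end{proof}

Under an additional axiom the construction can be continued until all sets are exhausted. This proves Theorem \ref{indep}(i) in a stronger form.\footnote{The extreme points of the simplices of invariant and of topologically invariant means were studied by Talagrand \cite{tal}. We have not been able to consult that paper, and we claim no priority for the existence, under additional axioms, of a member of $\M(G)$ which is extreme among all invariant means.}

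\begin{theorem}\label{ch}
Assume that $\cov=2^{\aleph_0}$, and let $E\subseteq G$ be measurable. Then there is $m\in\M(G)$ with $m(E)=d^*(E)$ such that the Furstenberg system of $(E,m,G)$ is an ergodic model of $E$. Moreover, $m$ is an extreme point of the set of all left invariant means on $L^\infty(G)$.
\end{theorem}

\begin{proof}
List the Borel subsets of $G$ as $B_\alpha$, $\alpha<2^{\aleph_0}$. Start with the face $\F_0$ of the previous proof. Obtain $\F_{\alpha+1}$ by applying Lemma \ref{step} to $\F_\alpha$ and $B_\alpha$, and take intersections at limit stages. This is legitimate, since $\F_\alpha$ is defined by $|\alpha|+\aleph_0<\cov$ equations. Any $m\in\bigcap_\alpha\F_\alpha$ equidistributes every Borel set along $G$, which gives the first assertion. If $m'\le2m$ is a left invariant mean, then
\[ (m'(B)-m(B))^2\le m'\big(V(\one_B,m(B),\bg)\big)\le2m\big(V(\one_B,m(B),\bg)\big) \]
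for all $B$ and $\bg$. Hence $m'=m$, and $m$ is extreme.
\end{proof}

Theorem \ref{countable} lets one transfer to measurable sets the results on ergodic actions of countable groups, with no additional axioms. As an illustration we use the following theorem of Ackelsberg, Bergelson and Best \cite{abb} and Shalom \cite{shalom}, which extends a theorem of \cite{bhk}. Let $\Gamma$ be a countable abelian group in which $2\Gamma$ and $3\Gamma$ have finite index. Then for any ergodic $\Gamma$-system, any set $A$ and any $\ve>0$, finitely many translates of
\[ \{g\in\Gamma:\mu(A\cap T_g^{-1}A\cap T_{2g}^{-1}A\cap T_{3g}^{-1}A)>\mu(A)^4-\ve\} \]
cover $\Gamma$.

\begin{corollary}
Let $E\subseteq\R^d$ be measurable and let $\ve>0$. Then finitely many translates of
\[ R:=\{t\in\R^d:d^*(E\cap(E-t)\cap(E-2t)\cap(E-3t))>d^*(E)^4-\ve\} \]
cover $\R^d$.
\end{corollary}

\begin{proof}
Otherwise, choose for each finite $K\subseteq\R^d$ a point $x_K\notin K+R$. Apply Theorem \ref{countable} with $\sigma(K)$ consisting of $x_K$ and the $\Q$-span of $K$. The resulting group $\Gamma$ is divisible, so by the theorem just quoted $\Gamma\subseteq K+R$ for some finite $K\subseteq\Gamma$. This contradicts $x_K\in\Gamma$.
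\end{proof}

\section{A set of real numbers for which the existence of an ergodic model is undecidable}

In this last section we prove Theorem \ref{indep}(ii). We will construct a set $E\subseteq\R$ and show, in ZFC, that any ergodic model of $E$ gives rise to an ultrafilter of a special kind.

\begin{definition}[cf.\ \cite{baum}]
Let $\mathcal I$ be a proper ideal on a countable set $\Omega$ which contains all finite sets. A non-principal ultrafilter $p$ on $\N$ is an \emph{$\mathcal I$-ultrafilter} if for every $f:\N\to\Omega$ there is $S\in\mathcal I$ with $f^{-1}(S)\in p$.
\end{definition}

\begin{theorem}[Cancino-Manr\'iquez \cite{cancino}]\label{can}
If ZFC is consistent, then so is ZFC together with the following statement: for no ideal $\mathcal I$ as above which is an $F_\sigma$ subset of $\{0,1\}^\Omega$ does there exist an $\mathcal I$-ultrafilter.\footnote{In the language of \cite{cancino}: every maximal ideal is Kat\v etov above all $F_\sigma$ ideals.}
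\end{theorem}

Put $\eta:=\frac1{100}$ and $\Omega:=\{(n,c)\in\N^2:c\le n^2\}$. Call $S\subseteq\Omega$ \emph{basic} if one of the following holds:
\begin{itemize}
\item[(a)] for every $n$, there are at most $n$ values of $c$ with $(n,c)\in S$;
\item[(b)] there is a sequence $(z_n)$ in $\T$ such that $\|cz_n\|\ge\eta$ for all $(n,c)\in S$.
\end{itemize}
Let $\mathcal I$ be the family of finite unions of basic sets.

\begin{lemma}\label{ideal}
The family $\mathcal I$ is a proper $F_\sigma$ ideal which contains all finite sets.
\end{lemma}

\begin{proof}
Singletons are basic, and so are subsets of basic sets. Since $\T^\N$ is compact, the basic sets form a compact subset of $\{0,1\}^\Omega$. As union is a continuous operation, $\mathcal I$ is $F_\sigma$.

Consider $k$ sets of type (a) and $k$ sets of type (b), the latter given by sequences $(z^1_n),\dots,(z^k_n)$. Divide $\T^k$ into $101^k$ cubes of side $\frac1{101}$. For each $n$, one cube contains the point $(cz_n^1,\dots,cz_n^k)$ for at least $n^2/101^k$ values of $c\le n^2$. Subtracting the least of these values from the others, we find at least $n^2/101^k-1$ pairs $(n,c)$ which lie in none of the sets of type (b). For large $n$ this number exceeds $kn$. Hence $\Omega\notin\mathcal I$.
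\end{proof}

We turn to the construction of $E$. For $n\in\N$ put
\[ \ve_n:=2^{-n}\eta,\qquad D_n:=n^2/\ve_n,\qquad \tau_n:=\ve_n/D_n. \]
Both $D_n$ and $1/\tau_n$ are integers, and $\sum_n\ve_n=\eta$. Define positive integers
\[ M_1,N_{1,1};\quad M_2,N_{2,1},N_{2,2};\quad\dots;\quad M_j,N_{j,1},\dots,N_{j,j};\quad\dots \]
by the rule that $M_1=1$ and that each term of the $j$-th block is followed by $1/\tau_j$ times itself.

\begin{lemma}\label{kron}
For any real numbers $\gamma_{j,n}$, $1\le n\le j$, there is $t\in\R$ such that $\|M_nt\|\le\tau_n$ and $\|N_{j,n}t-\gamma_{j,n}\|\le\tau_n$ for all $n\le j$.
\end{lemma}

\begin{proof}
Let $L$ be a term of the $j$-th block, let $L'=L/\tau_j$ be its successor, and let $\gamma\in\R$. Every closed interval of length $2/L$ contains a closed interval of length $2\tau_j/L=2/L'$ on which $\|Lt-\gamma\|\le\tau_j$. Since $\tau_j\le\tau_n$ for $n\le j$, a point common to the resulting nested intervals is as required.
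\end{proof}

Let $q:=2000$, and define for $x\in\R$
\[ b_{j,n}(x):=\lfloor D_n\{N_{j,n}x\}\rfloor,\qquad\theta_j(x):=\sum_{n=1}^jb_{j,n}(x)M_nx,\qquad E_j:=\Big\{x:\Big\{\theta_j(x)+\frac xq\Big\}<\frac12\Big\}. \]
The function $\theta_j$ is piecewise linear and, modulo $1$, has period $1$. So $E_j$ is a locally finite union of intervals with period $q$. For each $x$, exactly half of the points $x,x+1,\dots,x+q-1$ belong to $E_j$. Finally, put
\begin{equation}\label{theset}
E:=\bigcup_{j\in\N}\big\{x\in E_j:(j-1)^2\le|x|<j^2\big\}.
\end{equation}

The point of the construction is that a single difference of the functions $\theta_j$ can reproduce any prescribed sequence of frequencies $c_jM_{n_j}$.

\begin{lemma}\label{diff}
Let $J\subseteq\N$, and for $j\in J$ let $(n_j,c_j)\in\Omega$ satisfy $n_j\le j$. Then there is $t\in\R$ such that, for every $j\in J$,
\[ \|\theta_j(x+t)-\theta_j(x)-c_jM_{n_j}x\|\le\eta \]
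for all $x\in[0,1)$ outside a set of measure at most $3\eta$.
\end{lemma}

\begin{proof}
Put $a_{j,n}:=c_j$ if $j\in J$ and $n=n_j$, and $a_{j,n}:=0$ otherwise. Take $t$ from Lemma \ref{kron} with $\gamma_{j,n}=a_{j,n}/D_n$. Fix $j\in J$ and $n\le j$, and let $x$ be uniformly distributed in $[0,1)$. Then $D_n\{N_{j,n}x\}$ is uniformly distributed in $[0,D_n)$. Replacing $x$ by $x+t$ changes it, modulo $D_n$, by $a_{j,n}$ plus an error of size at most $D_n\tau_n=\ve_n$. Therefore
\begin{equation}\label{digit}
b_{j,n}(x+t)=b_{j,n}(x)+a_{j,n},
\end{equation}
unless $D_n\{N_{j,n}x\}$ is within $\ve_n$ of an integer or $b_{j,n}(x)+a_{j,n}\ge D_n$. These events have total probability at most $2\ve_n+n^2/D_n=3\ve_n$. So, outside a set of measure at most $3\eta$, \eqref{digit} holds for all $n\le j$, and then
\[ \theta_j(x+t)-\theta_j(x)=c_jM_{n_j}x+\sum_{n=1}^jb_{j,n}(x+t)M_nt. \]
The last sum is within $\sum_nD_n\tau_n=\eta$ of an integer.
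\end{proof}

Let $\R$ act on $\{0,1\}^\R$ by the shifts $T_s$. By a \emph{cylinder set} or a \emph{cylinder function} we mean one which depends on finitely many coordinates. Put $\omega_{j,x}:=(\one_{E_j}(x+r))_{r\in\R}$, and let $\mu_j$ be the law of $\omega_{j,x}$ when $x$ is uniform in $[0,q)$. This measure is shift invariant. For a cylinder set $C$, let $E_C:=\{x:(\one_E(x+r))_{r\in\R}\in C\}$. The sets $E_C$ are exactly the sets $W(\mathbf t,E)$.

\begin{lemma}\label{windows}
For every cylinder set $C$ and every $m\in\M(\R)$,
\[ \liminf_j\mu_j(C)\le m(E_C)\le\limsup_j\mu_j(C). \]
In particular, $m(E)=\frac12$.
\end{lemma}

\begin{proof}
Suppose that $C$ depends on coordinates in $[-R,R]$, and let $u:=\frac1q\one_{[0,q]}$. If $(j-1)^2+R+q<|x|<j^2-R-q$, then $S_u\one_{E_C}(x)=\mu_j(C)$. For any $j_0$, the points $x$ which satisfy none of these conditions with $j\ge j_0$ form a set of upper Banach density zero. Since $m(E_C)=m(S_u\one_{E_C})$, the lemma follows.
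\end{proof}

\begin{theorem}\label{ultra}
Let $E$ be the set \eqref{theset}. Suppose that some ergodic system $(X,\mathcal B,\nu,(U_t)_{t\in\R})$ and some $A\in\mathcal B$ satisfy $\nu(W(\mathbf t,A))\le d^*(W(\mathbf t,E))$ for all $W$ and all $\mathbf t$. Then there exists an $\mathcal I$-ultrafilter.
\end{theorem}

\begin{proof}
Let $\mu$ be the image of $\nu$ under the map $x\mapsto(\one_A(U_rx))_{r\in\R}$. It is an ergodic shift invariant measure on $\{0,1\}^\R$. By Lemma \ref{windows},
\begin{equation}\label{dom}
\mu(C)\le\limsup_j\mu_j(C)\qquad\text{for every cylinder set }C.
\end{equation}
We will use twice the theorem of Alaoglu and Birkhoff \cite{ab}: for a group of unitary operators, the projection of a vector onto the invariant vectors lies in the closed convex hull of its orbit.

\emph{The ultrafilter.} Let $C_1,\dots,C_l$ be cylinder sets and let $\ve>0$. Apply the theorem just quoted to $(\one_{C_1},\dots,\one_{C_l})\in L^2(\mu)^l$. By ergodicity, we get a finite convex combination $Q$ of shift operators such that the cylinder set
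\[ B:=\{\omega:|Q\one_{C_i}(\omega)-\mu(C_i)|<\ve\text{ for }i=1,\dots,l\} \]
has $\mu(B)>1-\ve$. By \eqref{dom}, $\mu_j(B)>1-\ve$ for infinitely many $j$. For these $j$, the invariance of $\mu_j$ gives
\[ |\mu_j(C_i)-\mu(C_i)|=\Big|\int\big(Q\one_{C_i}-\mu(C_i)\big)\,d\mu_j\Big|<2\ve,\qquad i=1,\dots,l. \]
Thus any finitely many of the sets $\{j:|\mu_j(C)-\mu(C)|<\ve\}$ have infinite intersection. Let $p$ be a non-principal ultrafilter which contains all of them. Then
\begin{equation}\label{plim}
\int\Phi\,d\mu=p\text{-}\lim_j\int\Phi\,d\mu_j\qquad\text{for every cylinder function }\Phi.
\end{equation}

\emph{The frequencies.} Suppose that $p$ is not an $\mathcal I$-ultrafilter. Then there is a map $f(j)=(n_j,c_j)\in\Omega$ such that $f^{-1}(S)\notin p$ for every $S\in\mathcal I$. The set $\{f(j):n_j>j\}$ is basic of type (a), so $J:=\{j:n_j\le j\}\in p$. Put $\lambda_j:=c_jM_{n_j}$. For each $s\in\R$, the set $\{(n,c)\in\Omega:\|cM_ns\|\ge\eta\}$ is basic of type (b). Hence
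\begin{equation}\label{bohr}
\{j:\|\lambda_js\|<\eta\}\in p\qquad\text{for every }s\in\R.
\end{equation}

\emph{An almost invariant function.} For $\omega\in\{0,1\}^\R$, put $\Psi(\omega):=e(-r/q)$, where $r$ is the least element of $\{0,\dots,q-1\}$ with $\omega(r)=1$ and $\omega(r-1)=0$. If there is no such element, put $\Psi(\omega):=1$. For $\omega=\omega_{j,x}$ there is exactly one such $r$, namely the one with $\{\theta_j(x)+(x+r)/q\}<1/q$. Consequently,
\[ |\Psi(\omega_{j,x})-e(\theta_j(x)+x/q)|\le2\pi/q. \]
Take $t$ from Lemma \ref{diff}, and consider the cylinder function of modulus $1$
\[ \Phi:=e(-t/q)\cdot(\Psi\circ T_t)\cdot\overline\Psi. \]
The number $\Phi(\omega_{j,x})$ is within $4\pi/q<\eta$ of $e(\theta_j(x+t)-\theta_j(x))$. So for $j\in J$, Lemma \ref{diff} gives
\[ \frac1q\int_0^q|\Phi(\omega_{j,x})-e(\lambda_jx)|\,dx\le\eta+2\pi\eta+6\eta<14\eta. \]
Since $\lambda_j$ is a non-zero integer and $T_s\omega_{j,x}=\omega_{j,x+s}$, it follows that
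\[ \Big|\int\Phi\,d\mu_j\Big|\le14\eta,\qquad\int|\Phi\circ T_s-\Phi|\,d\mu_j\le28\eta+2\pi\|\lambda_js\| \]
for all $j\in J$ and $s\in\R$. By \eqref{plim} and \eqref{bohr}, we conclude that
\[ \Big|\int\Phi\,d\mu\Big|\le14\eta,\qquad\|\Phi\circ T_s-\Phi\|_{L^1(\mu)}\le35\eta\quad\text{for every }s\in\R. \]
As $\mu$ is ergodic, the constant $\int\Phi\,d\mu$ is a limit of convex combinations of the functions $\Phi\circ T_s$. It is therefore within $35\eta$ of $\Phi$ in $L^1(\mu)$. This gives $1=\|\Phi\|_{L^1(\mu)}\le49\eta<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Part (i) is contained in Theorem \ref{ch}. For part (ii), take the set \eqref{theset}, which has $d^*(E)=\frac12$ by Lemma \ref{windows}. By Lemma \ref{ideal} and Theorem \ref{can}, it is consistent that there is no $\mathcal I$-ultrafilter. In that case $E$ has no ergodic model, by Theorem \ref{ultra}.
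\end{proof}

Let us finish by comparing the three versions of the principle. In ZFC one can have an ergodic action of the whole group with \eqref{corr} for almost all tuples (Theorem \ref{main}). One can also have an ergodic action of an arbitrarily large countable subgroup with \eqref{corr} for all of its tuples (Theorem \ref{countable}). Theorem \ref{indep} says that the natural common strengthening of these two statements is undecidable for $G=\R$, and Proposition \ref{big} says that it is false for some groups which are not $\sigma$-compact. We have not determined exactly which non-discrete second countable groups admit this strengthening in ZFC.

\end{document}
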